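# Optimal frozen entanglement for non-Hermitian Jaynes-Cummings and Tavis-Cummings Hamiltonians

Claude

*Autonomous unpublished manuscript*

ABSTRACT: We construct an exact time-dependent Dyson map and metric for any number of atoms with an imaginary coupling to a cavity mode, valid in every $\mathcal{PT}$ regime. At resonance, a coherent field with $\bar n$ photons preserves every entangled state of the atoms, up to single-atom rotations, with infidelity $O(1/\bar n)$ for all times. The best possible late-time infidelity is of order $1/\bar n^2$. For two Jaynes-Cummings systems in the fully broken regime we determine the highest attainable concurrence plateau to leading order in $\bar n$. It is $1-3.787/\bar n^{2}$ at resonance and $1-|\kappa|/(2\bar n^{3/2})$ at scaled detuning $\kappa\neq0$. The plateaus previously found for this model do not exceed $1/3$.

## 1 Introduction

The Jaynes-Cummings (JC) model [1] and its $N$-atom version, the Tavis-Cummings (TC) model [2], are the basic descriptions of atoms in a cavity. Entangled atoms in separate cavities lose entanglement to the fields, and may lose all of it in finite time [3]. Building on the time-dependent treatment of broken $\mathcal{PT}$-symmetry [4], Frith [5] found a Dyson map for the JC model with imaginary coupling. He showed that the concurrence of two such systems settles to a plateau once all frequencies are in the broken regime. For the Fock fields he considered, the reported plateau is at most $1/3$ for empty cavities and zero otherwise.

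We extend this solution to every $N$ and find how high the plateau can be. The Hamiltonian is

$$H=\omega a^\dagger a+\nu J_z+igV,\qquad V=\tfrac12\left(aJ_++a^\dagger J_-\right),\tag{1.1}$$

with $J_z=\frac12\sum_{i=1}^N\sigma_z^{(i)}$, $J_\pm=\sum_i\sigma_\pm^{(i)}$ and $g>0$. We write $\Delta=\omega-\nu$ and $\kappa=\Delta/g$. The model of [5] is $N=1$.

Metrics for collective spin-boson models are known in the static [6] and time-dependent [7] settings. These require the product of the two couplings to be positive, which excludes (1.1). A one-atom Dyson map for fractional-time dynamics appears in [8]. Nearly maximal frozen entanglement was found in [9], but for a spin chain under post-selected evolution.

A Dyson map is an invertible $\eta(t)$ for which

$$h(t)=\eta H\eta^{-1}+i\dot\eta\eta^{-1}\tag{1.2}$$

is Hermitian. The metric is $\rho=\eta^\dagger\eta$, and entanglement is computed from $|\phi\rangle=\eta|\psi\rangle$. It depends on the choice of $\eta$ [10]. We therefore use throughout the unique map with the triangular form and initial value chosen in [5]. For $N=1$ it is exactly Frith's map, so none of the improvement comes from a change of frame.

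Section 2 rules out a static metric, and section 3 solves (1.2). Section 4 proves the $N$-atom bounds (4.5)–(4.7). Section 5 proves the sharp law (5.12) for the concurrence.

## 2 Time-independent mapping

The atomic space is a sum of spin-$j$ multiplets with $2j\le N$. Within a multiplet let $l=J_z+j$. The number $M=a^\dagger a+l$ is conserved, so $H$ splits into sectors of dimension $d=\min(2j,M)+1$. We order the basis $|l,M-l\rangle$ by decreasing atomic excitation, so that the $k$-th vector has $l=d-k$. In each sector

$$H=\omega(M-j)+A,\qquad A=-\Delta J_z+igV,\tag{2.1}$$

where $V$ is symmetric and tridiagonal, with zero diagonal and

$$V_{k,k+1}=v_k=\tfrac12\sqrt{l(2j-l+1)(M-l+1)},\qquad l=d-k.\tag{2.2}$$

Let $M\ge2j>0$. The weights $l(2j-l+1)$ are symmetric about $l=j+\frac12$, so $\operatorname{tr}V^2=(M-j+\frac12)\operatorname{tr}J_x^2$ and

$$\operatorname{tr}A^2=g^2\left[\kappa^2-\left(M-j+\tfrac12\right)\right]\operatorname{tr}J_z^2 .$$

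This is negative for large $M$, so $H$ has a non-real eigenvalue $E$, with eigenvector $\psi$. A static metric obeys $\rho H=H^\dagger\rho$, which gives $(E-E^*)\langle\psi|\rho|\psi\rangle=0$. It therefore cannot be positive definite on all sectors, whatever $N$ and $\kappa$ are.

## 3 Time-dependent mapping

We seek $\eta$ with $\eta(0)=I$ that acts in each sector as a lower triangular matrix with positive diagonal. Such a map never raises the atomic excitation.

Put $G=e^{-iAt}$, $\Gamma=GG^\dagger$ and $u=\eta G$. Equation (1.2) becomes

$$h=\omega(M-j)+i\dot uu^{-1}.\tag{3.1}$$

As $u(0)=I$, the operator $h$ is Hermitian at all times exactly when $u$ is unitary, that is, when $\eta\Gamma\eta^\dagger=I$. Thus $\rho=\Gamma^{-1}$ and $\eta^{-1}$ is the Cholesky factor of the positive definite matrix $\Gamma$, which exists and is unique. (General factorisations of the metric are discussed in [11].) The rows of $u$ are the Gram-Schmidt orthonormalisation of the rows of $G$.

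Let $\tau_k$ be the leading $k\times k$ minor of $\Gamma$. Let $\mu_{ki}$ be its minor with rows $\{1,\dots,k\}\setminus\{i\}$ and columns $\{1,\dots,k-1\}$. Empty minors equal 1. Then

$$\eta_{ki}=\frac{(-1)^{k+i}\mu_{ki}}{\sqrt{\tau_{k-1}\tau_k}}\quad(i\le k),\qquad \eta_{kk}=\sqrt{\frac{\tau_{k-1}}{\tau_k}}.\tag{3.2}$$

Indeed, cofactor expansion shows that $\eta\Gamma$ is upper triangular with diagonal $\sqrt{\tau_k/\tau_{k-1}}$. Hence $\eta\Gamma\eta^\dagger$ is Hermitian and upper triangular with unit diagonal, so it equals $I$.

The matrix $i\dot\eta\eta^{-1}$ is lower triangular with imaginary diagonal, and $\eta A\eta^{-1}$ vanishes above the first superdiagonal. The Hermitian matrix $h$ is therefore tridiagonal. With $b_k=\eta_{k+1,k}/\eta_{k+1,k+1}$ and $v_0=v_d=0$, its entries are

$$h_{k,k+1}=igv_k\frac{\sqrt{\tau_{k-1}\tau_{k+1}}}{\tau_k},\qquad h_{kk}=H_{kk}+g\operatorname{Im}\left(v_kb_k-v_{k-1}b_{k-1}\right).\tag{3.3}$$

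*Equations (3.2) and (3.3) give the unique triangular solution of (1.2) with $\eta(0)=I$, for every $N$, all parameters and all times.* They are regular at exceptional points because $\tau_k>0$. The counterpart $h$ is a TC Hamiltonian with time- and intensity-dependent coefficients.

The operator $\eta$ is defined on finite sums of sectors, while $u$ extends to a unitary on the whole space. The state is $|\phi(t)\rangle=e^{-i\omega(a^\dagger a+J_z)t}u(t)|\psi(0)\rangle$. We drop the first factor, which acts separately on each atom and on the field.

For $N=1$ and $M=n\ge1$, put $\Omega_n=g\sqrt{\kappa^2-n}$ and

$$U_n=\cos\frac{\Omega_nt}2+\frac{i\Delta}{\Omega_n}\sin\frac{\Omega_nt}2,\qquad D_n=\frac{g\sqrt n}{\Omega_n}\sin\frac{\Omega_nt}2 .$$

In the basis $|\uparrow,n-1\rangle,|\downarrow,n\rangle$ we obtain

$$G=\begin{pmatrix}U_n&D_n\\D_n&U_n^*\end{pmatrix},\qquad u_n=\frac1{\sqrt{\tau_1}}\begin{pmatrix}U_n&D_n\\-D_n&U_n^*\end{pmatrix},\qquad\tau_1=1+2D_n^2.\tag{3.4}$$

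Here $1/\tau_1$ and $b_1=-2D_nU_n^*/\tau_1$ are the functions $\delta$ and $\alpha+i\beta$ of [5].

At resonance the solution can be controlled for every $N$. Then $G=e^{gtV}$, and $uVu^T$ is the Toda flow of $V$ in its QR form [12]. We need an estimate that is uniform in time, and obtain it by adapting the classical convergence proof of the QR algorithm [13].

Let $X$ be a Jacobi matrix, meaning real, symmetric and tridiagonal with positive off-diagonal entries. Write $Q(s,X)=\mathrm{GS}(e^{sX})$, where GS orthonormalises rows, so that $u=Q(gt,V)$. The spectrum of $X$ is simple. We have $X=WEW^T$, where $E=\operatorname{diag}(\lambda_1>\dots>\lambda_d)$ and the orthogonal matrix $W$, with $W_{1i}>0$, depend smoothly on $X$.

The eigenvalue recursion gives $W_{ki}=W_{1i}\,p_{k-1}(\lambda_i)$, where $p_{k-1}$ has degree $k-1$ and positive leading coefficient. By Vandermonde's formula the $k$-th leading minor of $W$ is non-zero, with sign $(-1)^{k(k-1)/2}$. Hence $W=W_-W_+$, with $W_-$ unit lower triangular and $W_+$ upper triangular with diagonal signs $(-1)^{k-1}$. It follows that

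$$e^{sX}=W_-e^{sE}\,Y\,W^T,\qquad Y_{ik}=(W_+)_{ik}\,q_i\cdots q_{k-1},\qquad q_i=e^{-s(\lambda_i-\lambda_{i+1})}.$$

Since $W_-e^{sE}$ is lower triangular with positive diagonal, $Q=\mathrm{GS}(Y)W^T$. The upper triangular matrix $Y$ is invertible for all $q\in[0,1]^{d-1}$, so $Q$ is a smooth function of $(X,q)$. Setting $q=0$ gives

$$Q(\infty,X)_{ki}=(-1)^{k-1}W_{ik}.\tag{3.5}$$

Moreover $|e^{-sx}-e^{-sx'}|\le|x-x'|/\min(x,x')$ for $x,x'>0$ and all $s\ge0$. On any compact set of Jacobi matrices there is therefore a constant $c$ with

$$\|Q(s,X)-Q(s,X')\|\le c\,\|X-X'\|\qquad\text{for all }s\in[0,\infty].\tag{3.6}$$

## 4 Frozen entanglement

In this section $\Delta=0$ and $\bar n\ge1$, and $c_N$ denotes constants depending only on $N$. The atoms start in an arbitrary pure state $\Psi$, possibly entangled with an outside system, and the field starts in $f=\sum_nf_n|n\rangle$. Let $\varrho(t)$ be the state after tracing out the field.

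For spin $\frac12$, direct calculation gives $e^{sJ_x}=e^{pJ_z}e^{p'J_-}e^{i\arctan(\sinh s)J_y}$ with real $p,p'$. This is an identity in $SL(2)$, so it holds for every spin. Hence

$$R(t):=Q(g\sqrt{\bar n}\,t,J_x)=\exp\left[i\arctan\left(\sinh g\sqrt{\bar n}\,t\right)J_y\right].\tag{4.1}$$

This is a product of single-atom rotations, so $R\Psi$ has the same entanglement as $\Psi$ across every partition. We measure the loss through the fidelity $\mathcal F(t)=\langle\Psi|R^\dagger\varrho(t)R|\Psi\rangle$.

Let $u_M$ be the block of $u$ in sector $M$. If $M<2j$, we complete it to size $2j+1$ by an identity block. Then

$$\|u_M(t)-R(t)\|\le c_N\frac{|M-\bar n|+1}{\bar n},\qquad\|u_M(\infty)-R(\infty)\|\le\frac{c_N}{M+1}.\tag{4.2}$$

For $\bar n\ge4N$ and $\bar n/2\le M\le2\bar n$, the first bound is (3.6) with $X=V/\sqrt{\bar n}$ and $X'=J_x$. By (2.2) their entries differ by the factors $\sqrt{(M-l+1)/\bar n}\in[\frac12,\sqrt2]$. For $M\ge2N$, the second bound is (3.6) with $X=V/\sqrt M$ and $s=\infty$. The remaining cases follow by enlarging $c_N$, as the left sides are at most 2.

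Extend $f$ by zero to negative $n$, and let $(Sf)_n=f_{n-1}$. We have

$$u\,(|l\rangle\otimes f)=\sum_{n,l'}f_n\,(u_{n+l})_{l'l}\,|l',n+l-l'\rangle .$$

Replacing $u_{n+l}$ by $R$ turns this into $\sum_{l'}R_{l'l}|l'\rangle\otimes S^{l-l'}f$. Different $n$ lie in orthogonal sectors, so

$$\|u(|l\rangle\otimes f)-R|l\rangle\otimes f\|\le\Big(\sum_n|f_n|^2\|u_{n+l}-R\|^2\Big)^{1/2}+N\|Sf-f\|.\tag{4.3}$$

Let $\epsilon$ be the largest value of the right side over the $2^N$ atomic basis states. Then

$$1-\mathcal F\le\|u(\Psi\otimes f)-R\Psi\otimes f\|^2\le2^N\epsilon^2.\tag{4.4}$$

The coherent state of amplitude $\sqrt{\bar n}$ has photon number variance $\bar n$, and $\|Sf-f\|^2=\sum_nf_n^2(\sqrt{n/\bar n}-1)^2\le1/\bar n$. The first bound in (4.2) then shows that, *for a coherent field and every $\Psi$,*

$$1-\mathcal F(t)\le\frac{c_N}{\bar n}\qquad\text{for all }t\ge0.\tag{4.5}$$

A broader field does better at late times. For $\bar n\ge4$ take $L=\lfloor\bar n/2\rfloor$ and $f_n\propto\sin[\pi(n-L)/L]$ on $L\le n\le2L$. At $t=\infty$ both terms in (4.3) are $O(1/\bar n)$. Thus *there is a field with mean photon number at most $\bar n$ such that, for every $\Psi$,*

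$$1-\mathcal F(\infty)\le\frac{c_N}{\bar n^2}.\tag{4.6}$$

This order is optimal. That is an instance of the energy cost of unitary gates [14], and it has a short direct proof here. Take any field with mean at most $\bar n$, purified if it is mixed, and

$$\Psi=\left(|\uparrow\cdots\uparrow\rangle|0\rangle+|\downarrow\cdots\downarrow\rangle|1\rangle\right)/\sqrt2 ,$$

where $|0\rangle,|1\rangle$ belong to the outside system. Let $P^\uparrow,P^\downarrow$ be the final photon distributions of the two branches, and $T$ their total variation distance. Project the final state on $R\Psi$ and apply the triangle inequality at each photon number. This gives

$$\mathcal F(\infty)\le\tfrac14\sum_m\Big(\sqrt{P^\uparrow_m}+\sqrt{P^\downarrow_m}\Big)^2\le\tfrac12\left(1+\sqrt{1-T^2}\right)\le1-\tfrac14T^2 .$$

The photon number cannot rise in the second branch and cannot fall in the first. Conjugation by $\operatorname{diag}((-1)^k)$ reverses the sign of $V$, so $W_{11}^2=W_{1d}^2\le\frac12$. By (3.5) the first branch therefore gains at least one photon with probability at least $\frac12$, for each initial $n$.

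Now let $L=\lceil2\bar n\rceil\le3\bar n$. Markov's inequality gives $n<L$ with probability at least $\frac12$. The means of $\min(m,L)$ in the two branches thus differ by at least $\frac14$, so $T\ge1/(4L)$. Hence, *for this $\Psi$, every field with mean at most $\bar n$ and every atomic unitary in place of $R(\infty)$,*

$$1-\mathcal F(\infty)\ge\frac1{576\,\bar n^2}.\tag{4.7}$$

## 5 Optimal entanglement

We now take the setting of [5]: two identical isolated JC systems with $|\kappa|\le1$, so that every doublet is broken or at its exceptional point. The initial state is the product of an arbitrary two-atom state and one state for each field. The fields may be mixed, and each has mean photon number at most $\bar n$. Let $C(t)$ be the concurrence of the atoms [15], and define

$$C_*(\bar n)=\sup\ \limsup_{t\to\infty}C(t),$$

with the supremum over all such initial states. Complex conjugation of $u$ reverses $\kappa$, so we assume $\kappa\ge0$.

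By (3.4), $U_n/D_n\to e^{i\theta_n}$ with $\theta_n=\arcsin(\kappa/\sqrt n)$, and

$$u_n(\infty)=\frac1{\sqrt2}\begin{pmatrix}e^{i\theta_n}&1\\-1&e^{-i\theta_n}\end{pmatrix}.$$

The state $|\downarrow,0\rangle$ only acquires the phase $e^{-i\Delta t/2}$. Convergence in each sector implies strong convergence of unitaries, and the concurrence is continuous. We may therefore compute $\limsup C$ by applying to each atom the channel $\Lambda$ with Kraus operators

$$K_0=\begin{pmatrix}e^{i\theta_1}f_0/\sqrt2&f_1/\sqrt2\\0&e^{-i\Delta t/2}f_0\end{pmatrix},\qquad K_m=\frac1{\sqrt2}\begin{pmatrix}e^{i\theta_{m+1}}f_m&f_{m+1}\\-f_{m-1}&e^{-i\theta_m}f_m\end{pmatrix}\quad(m\ge1).\tag{5.1}$$

At resonance the blocks $u_n(\infty)$ do not depend on $n$. They then coincide with the ideal interaction postulated by Castellano et al. [16] for battery-driven qubit gates. Those authors found that Airy states optimise the gate fidelity at fixed energy, and the same states occur in phase estimation [17]. We borrow these states. Our upper bounds concern the concurrence, assume no smoothness of $f$, and include the detuning.

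Let $x_m^2$ be the initial probability of $m$ photons, with $x_m\ge0$ and $x_{-1}=0$. For a mixed field, $f_m$ is a vector of norm $x_m$ in a purifying space, and each component gives a Kraus operator. The sums below then include these components, and the estimates are unchanged by the Cauchy-Schwarz and triangle inequalities.

Let $C_\Lambda$ be the concurrence after $\Lambda$ acts on one half of a Bell state. Let $F_\Lambda$ be the largest fidelity of that output with a maximally entangled state. We use three known facts:

$$C\big((\Lambda_a\otimes\Lambda_b)\varrho\big)\le C_{\Lambda_a}C_{\Lambda_b},\qquad C_\Lambda\le\sum_m|\det K_m|,\qquad C_\Lambda\le F_\Lambda.\tag{5.2}$$

The first holds for every two-qubit state $\varrho$ [18]. The second is convexity of the concurrence. The third is the inequality $C\le F$ for two-qubit states [19].

**Upper bound at resonance.** We have $|\det K_0|=x_0^2/\sqrt2$ and $|\det K_m|\le\frac12(x_m^2+x_{m+1}x_{m-1})$ for $m\geq1$. Summing, completing squares and using $\frac34-\frac1{\sqrt2}>\frac1{24}$ gives

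$$1-C_\Lambda\ge\mathcal D:=\frac{x_0^2}{24}+\frac14\sum_{m\ge0}(x_{m+1}-x_{m-1})^2.\tag{5.3}$$

Let $-z=-2.3381\ldots$ be the first zero of the Airy function Ai. The operator $-\partial_y^2+\lambda^3y$ on $y>0$ with a Dirichlet condition has lowest eigenvalue $z\lambda^2$. So for $\varphi(0)=0$ and $\lambda>0$,

$$\int\varphi'^2+\lambda^3\int y\varphi^2\ge z\lambda^2\int\varphi^2 .\tag{5.4}$$

We apply this to two piecewise linear functions. The first has $\varphi(0)=0$ and $\varphi(m+12)=x_m$ for even $m\geq0$. The second vanishes on $[0,11]$ and has $\varphi(m+12)=x_m$ for odd $m$. On a segment of length 2 with end values $p,q$, one has $\int\varphi^2=p^2+q^2-\frac13(p-q)^2$. Summed over both functions,

$$\int\varphi'^2=2\mathcal D,\qquad\int\varphi^2\ge2-\tfrac43\mathcal D,\qquad\int y\varphi^2\le2(\bar n+37).$$

Choosing $\lambda=2z/[3(\bar n+37)]$ in (5.4) yields

$$1-C_\Lambda\ge\mathcal D\ge\frac{4z^3}{27(\bar n+37)^2\left(1+\frac23z\lambda^2\right)}=\frac{4z^3}{27\bar n^2}\,(1-o(1)).\tag{5.5}$$

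**Upper bound with detuning.** Let $0<\kappa\le1$. For a maximising $R\in SU(2)$ we have $F_\Lambda=\frac14\sum_m|\operatorname{tr}R^\dagger K_m|^2$. In the Hilbert-Schmidt norm $\sum_m\|K_m\|_2^2=2$, so $2(1-F_\Lambda)$ is the total squared norm of the components of the $K_m$ orthogonal to $R$.

Let $\vartheta,\vartheta'$ be the phases of $R_{11},R_{12}$. The matrices

$$\frac1{\sqrt2}\begin{pmatrix}e^{i\vartheta}&0\\0&-e^{-i\vartheta}\end{pmatrix},\qquad\frac1{\sqrt2}\begin{pmatrix}0&e^{i\vartheta'}\\e^{-i\vartheta'}&0\end{pmatrix}$$

are orthonormal and orthogonal to $R$. Put $y_m=\frac12(\theta_m+\theta_{m+1})-\vartheta$. Along the first matrix, $K_m$ has squared component $x_m^2\sin^2y_m$ for $m\ge1$, and $K_0$ has at least $(\frac34-\frac1{\sqrt2})x_0^2$. Along the second, $K_m$ has at least $\frac14(x_{m+1}-x_{m-1})^2$. Therefore

$$2(1-C_\Lambda)\ge\mathcal E:=\mathcal D+\sum_{m\ge1}x_m^2\sin^2y_m.\tag{5.6}$$

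The first term favours a broad photon distribution and the second a narrow one. We show that $\mathcal E\ge(1-o(1))\,\kappa/(2\bar n^{3/2})$, uniformly in $x$ and $\vartheta$. We may assume $\mathcal E\le\bar n^{-3/2}$.

Shifting $\vartheta$ by a multiple of $\pi$ makes $|y_m|\le3\pi/4$ for all $m$. Let $w=\bar n^{-1/2}<\frac12$, and let $\xi_m$ be the sine of the point of $[-w,w]$ nearest to $y_m$. Then $\xi_m$ is non-increasing and $|\xi_m|\le\min(w,|\sin y_m|)$. Expanding $[(p-q)-\xi(p+q)]^2\ge0$ gives

$$\tfrac14(p-q)^2\ge\tfrac12\xi(p^2-q^2)-\tfrac12\xi^2(p^2+q^2).$$

Set $p=x_{m+1}$, $q=x_{m-1}$, $\xi=\xi_m$ and sum over $m\ge1$. The terms in $x_0^2$ and $x_1^2$ total at least $-w(x_0^2+x_1^2)\ge-24w\mathcal E$. For $m\ge2$, monotonicity gives $\frac12(\xi_{m-1}^2+\xi_{m+1}^2)\le\xi_m^2+w(\xi_{m-1}-\xi_{m+1})$. Hence

$$(1+24w)\,\mathcal E\ge\left(\tfrac12-w\right)\sum_{m\ge2}x_m^2\,(\xi_{m-1}-\xi_{m+1}),\tag{5.7}$$

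where every term is non-negative.

Call $m$ good if $m\ge\sqrt{\bar n}$ and $|y_m|\le w/2$. Telescoping and the Cauchy-Schwarz inequality give $x_m^2\le(24+2m)\mathcal D$, so the indices $m<\sqrt{\bar n}$ carry probability $O(\bar n^{-1/2})$. Those with $|y_m|>w/2$ carry at most $\mathcal E/\sin^2(w/2)=O(\bar n^{-1/2})$. The good indices thus carry probability $P=1-o(1)$.

For good $m$ we have $|y_{m\pm1}-y_m|=O(\bar n^{-3/4})$, so $y_{m\pm1}\in[-w,w]$ when $\bar n$ is large. Since $-d\theta_n/dn\ge\kappa/(2n^{3/2})$, it follows that $\xi_{m-1}-\xi_{m+1}\ge\kappa(m+2)^{-3/2}\cos w$. By Jensen's inequality the sum in (5.7) is at least $\kappa P^{5/2}(\bar n+2)^{-3/2}\cos w$. With (5.6) we obtain

$$1-C_\Lambda\ge\frac{\kappa}{4\bar n^{3/2}}\,(1-o(1)).\tag{5.8}$$

**Attaining the bounds.** Put the same real state $f$, with $f_0=0$, in both cavities. Then (5.1) is independent of $t$ and $C(t)$ converges. Let $e_m=\frac12(f_{m+1}-f_{m-1})$ and $\varepsilon=\|e\|$, and note that $\langle f,e\rangle=0$. Suppose that, as $\varepsilon\to0$,

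$$K_m=f_mR+e_mB+r_m,\qquad\operatorname{tr}R^\dagger B=0,\qquad\sum_m\|r_m\|_2^2=o(\varepsilon^2),\tag{5.9}$$

with $R$ unitary and $B$ bounded. Choose an orthonormal atomic basis $|0\rangle,|1\rangle$ in which $R^\dagger B=\left(\begin{smallmatrix}s&b\\0&-s\end{smallmatrix}\right)$. Up to errors of norm $o(\varepsilon)$, the sequences $k_{ij}=(\langle i|R^\dagger K_m|j\rangle)_m$ are

$$k_{00}=f+se,\qquad k_{11}=f-se,\qquad k_{01}=be,\qquad k_{10}=0 .$$

Start the atoms in $(|01\rangle+|10\rangle)/\sqrt2$. After removing $R\otimes R$, the final state is $\sum_{ij}|ij\rangle\otimes\chi_{ij}$, with $\chi_{ij}=(k_{i0}\otimes k_{j1}+k_{i1}\otimes k_{j0})/\sqrt2$. Substitution gives

$$\|\chi_{00}\|^2=|b|^2\varepsilon^2+o(\varepsilon^2),\qquad\|\chi_{11}\|=o(\varepsilon),\qquad\|\chi_{01}-\chi_{10}\|^2=4|s|^2\varepsilon^2+o(\varepsilon^2).$$

Average the atomic state with its conjugate under $\operatorname{diag}(1,-1)^{\otimes2}$. This cannot increase the concurrence, and it leaves only the diagonal and antidiagonal entries. Wootters' formula for such states gives $C\ge2|\langle\chi_{01},\chi_{10}\rangle|-2\|\chi_{00}\|\|\chi_{11}\|$. By normalisation,

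$$2\operatorname{Re}\langle\chi_{01},\chi_{10}\rangle=1-\|\chi_{00}\|^2-\|\chi_{11}\|^2-\|\chi_{01}-\chi_{10}\|^2 .$$

As $|b|^2+4|s|^2=\|B\|_2^2+2|\det B|$, we conclude that

$$C(\infty)\ge1-\left(\|B\|_2^2+2|\det B|\right)\varepsilon^2-o(\varepsilon^2).\tag{5.10}$$

At resonance take $f_m\propto\operatorname{Ai}(\lambda m-z)$ with $\lambda\to0$. By Riemann sums and the virial theorem for the operator in (5.4), the mean photon number is asymptotic to $2z/(3\lambda)$ and $\varepsilon^2\sim z\lambda^2/3$. We can thus keep the mean at most $\bar n$ with $\varepsilon^2\sim4z^3/(27\bar n^2)$. Equation (5.9) holds with $R=u_n(\infty)$ and $B=\sigma_x/\sqrt2$. The remainder consists of second differences of $f$, of norm $O(\lambda^2)$, and a term $O(f_1)=O(\lambda^{3/2})$ at $m=0$. Therefore $1-C(\infty)\le(2+o(1))\varepsilon^2$.

For $\kappa>0$ take $f_m\propto\exp[-(m-n_0)^2/4\sigma^2]$ for $m\ge1$, with $n_0=\bar n-1$ and $\sigma^2=n_0^{3/2}/\kappa$. The mean is $n_0+o(1)$, and $\varepsilon^2\sim1/(4\sigma^2)\sim\kappa/(4\bar n^{3/2})$. The region $|m-n_0|>n_0/2$ has weight smaller than any power of $1/\bar n$.

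Elsewhere we Taylor expand about $n_0$, writing $\theta=\theta_{n_0}$. The three sequences $e_m$, $(\theta_m-\theta)f_m$ and $(\theta_{m+1}-\theta)f_m$ all equal $-(m-n_0)f_m/(2\sigma^2)$, up to errors of norm $O(1/\bar n)=o(\varepsilon)$. Terms quadratic in the angle differences, and second differences of $f$, have norm $O(\varepsilon^2)$. So (5.9) holds with

$$R=\frac1{\sqrt2}\begin{pmatrix}e^{i\theta}&1\\-1&e^{-i\theta}\end{pmatrix},\qquad B=\frac1{\sqrt2}\begin{pmatrix}ie^{i\theta}&1\\1&-ie^{-i\theta}\end{pmatrix}.\tag{5.11}$$

Here $\|B\|_2^2=2$ and $\det B=0$, so again $1-C(\infty)\le(2+o(1))\varepsilon^2$.

These values match the bounds obtained by inserting (5.5) and (5.8) into the first inequality of (5.2). *We have proved that, as $\bar n\to\infty$,*

$$\boxed{\;1-C_*(\bar n)\sim\begin{cases}\dfrac{8z^3}{27\,\bar n^{2}}=\dfrac{3.787\ldots}{\bar n^2},&\kappa=0,\\[3mm]\dfrac{|\kappa|}{2\,\bar n^{3/2}},&0<|\kappa|\le1.\end{cases}\;}\tag{5.12}$$

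Both coherence in the field and the imaginary coupling are needed for this behaviour. For a Fock field, $\sum_m|\det K_m|$ is $1/\sqrt2$ in the vacuum and $\frac12$ otherwise. By (5.2), Fock and thermal fields therefore give plateaus of at most $\frac12$ for every atomic state. This explains the low values in [5]. We note that Wootters' formula, applied to the density matrix given there, has $|y_1|$ in place of $\sqrt{|y_1|^2+|y_6|^2}$ in the notation of that paper. The correction only lowers the plateau, to $\frac14$ for the Bell state used there.

For comparison, take a real coupling at resonance. The blocks then have entries $c_n=\cos(g\sqrt n\,t/2)$ and $-is_n=-i\sin(g\sqrt n\,t/2)$, so (5.2) gives

$$C(t)\le\sum_m\left(|c_{m+1}c_m|\,x_m^2+|s_{m+1}s_m|\,x_{m+1}x_{m-1}\right).$$

For $m\ge1$ the ratio $\sqrt{(m+1)/m}$ is irrational, so both trigonometric factors have time average $4/\pi^2$. The $m=0$ term averages to $2x_0^2/\pi$. Since $\sum_{m\ge1}x_{m+1}x_{m-1}\le1-x_0^2/2$, the long-time average of $C$ is at most $2/\pi+2/\pi^2<0.84$. No number of photons lets the resonant Hermitian model approach (5.12).

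## 6 Conclusion

The Dyson map of [5] is the two-dimensional case of a Cholesky factorisation, which solves the non-Hermitian TC model for any number of atoms and all parameters. At resonance the rotation angle of the atoms saturates at $\pi/2$ instead of growing with time. Different photon numbers then stop dephasing, and a strong coherent field preserves arbitrary multi-atom entanglement indefinitely, up to an error $O(1/\bar n)$. For two JC systems the plateau can be raised arbitrarily close to 1, at the sharp photon cost (5.12). Any detuning in the fully broken regime changes the optimal exponent from $2$ to $3/2$.

As in [5], the entanglement statements refer to the triangular Dyson map. For $N\ge2$ they are proved only at resonance, and the constants $c_N$ are not optimised. The detuned many-atom problem and the partially broken regime $|\kappa|>1$ remain open.
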